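\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\title[Causal structure of H\"older spacetimes]{Causal structure and the regularity of conformal mappings between H\"older spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider homeomorphisms that preserve causal curves between spacetimes of dimension $n\geq3$ with $C^\alpha$ metrics, $0<\alpha<1$. We prove that every such mapping is a $C^{1+\alpha}$ conformal diffeomorphism between open dense sets. No differentiability of the mapping is assumed, and causal bubbles are allowed. Thus the theorem of Hawking, King and McCarthy holds for every H\"older exponent outside a nowhere dense set. This set has measure zero if the mapping preserves volume or time separation, and it is empty if one of the metrics is $C^{1,1}$. In general it cannot be removed. The proof rests on the fact that the derivative of the mapping is a measure whose direction is continuous everywhere.
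\end{abstract}

\maketitle

\section{Introduction}

Suppose that a mapping preserves the conformal structure of a rough metric in a weak sense. Must it be a conformal diffeomorphism? In Riemannian signature this is well understood. A $1$-quasiconformal mapping between manifolds with $C^r$ metrics, where $r>0$ is not an integer, belongs to $C^{r+1}$ \cite{Iw,Re,Sh}. Liimatainen and Salo \cite{LS} gave a proof for $r>1$ by means of $n$-harmonic coordinates, and with Julin \cite{JLS} they extended the method to H\"older metrics.

In Lorentzian signature the natural weak notion is a homeomorphism that preserves causal curves. The question then becomes whether the causal order of a spacetime determines its differentiable structure and its conformal metric. For Minkowski space of dimension at least three this was proved by Alexandrov \cite{Al} and Zeeman \cite{Ze}, and for smooth spacetimes by Hawking, King and McCarthy \cite{HKM} and Malament \cite{Ma}. These theorems are the reason why one tries to describe nonsmooth spacetimes by order, volume and time separation alone. Their proofs, however, depend on the null geodesic flow. A H\"older metric has no such flow, and its causal futures may contain open ``bubbles'' that no smooth timelike curve reaches \cite{CG}.

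The closest result for rough metrics that we know is due to Braun \cite{Br}. Using a Lorentzian version of $p$-harmonic coordinates, he shows that a locally bi-Lipschitz homeomorphism which preserves the time separation between strongly causal $C^\alpha$ spacetimes is a $C^{1+\alpha}$ isometry. He asks whether the bi-Lipschitz hypothesis is needed.

Our main result, Theorem \ref{mainthm}, has no such hypothesis. It states that \emph{any homeomorphism preserving causal curves between $C^\alpha$ spacetimes of dimension $n\geq3$ is a $C^{1+\alpha}$ conformal diffeomorphism outside a closed nowhere dense set $S$.} Since the metrics are continuous, each conformal class is then determined by the other one and the mapping. For globally hyperbolic spacetimes the theorem applies to all bijections preserving the causal order. We also show that $S$ is empty as soon as one of the two metrics is $C^{1,1}$, so a smooth spacetime is determined by its causal structure even among H\"older spacetimes. If volume or time separation is preserved, then $S$ has measure zero and the mapping is an isometry outside $S$. An example shows that $S$ can be nonempty in this case too. This answers Braun's question for $0<\alpha<1$.

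The difficulty is that the Lorentz group is not compact. A priori the mapping could be singular everywhere, looking at small scales like an ever larger boost, and a H\"older metric need not be close to flat in a strongly boosted frame. We therefore do not estimate the size of the derivative. By monotonicity $D\phi=A\mu$, where $\mu$ is a positive measure and $A$ is a bounded matrix field. At $\mu$-almost every point, $A$ either is conformal or collapses the tangent space onto a null line. Light rays are $C^{1+\alpha/2}$ curves, so they carry this information to macroscopic distances. When $n\geq3$, the light cones of two nearby spacelike separated points meet at such distances, and this forces $A$ to be \emph{continuous} (Theorem \ref{thm_direction}). If $A$ were of rank one on an open set, some spacelike segment would be mapped to a null curve, which is impossible.

Several ingredients have predecessors. Intersections of light cones are used in the classical proofs. Section \ref{sec_linear} combines a Campanato iteration with a Lorentzian analogue of the stability estimates in Liouville's theorem \cite{Re2}. The regularity of maximal causal curves for H\"older metrics was studied in \cite{LLS}. The use of triangles in Section \ref{sec_main} recalls Kovalev's work on monotone mappings \cite{Ko}, and the example adapts a construction of Sbierski \cite{Sb} for spacetime extensions (see also \cite{CS}). We do not know whether $S$ can have positive measure in general, and we do not treat merely continuous metrics.

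\subsection*{Notation}

We write $x=(x^0,\bar x)\in\R\times\R^{n-1}$ and $\eta(v,v)=-(v^0)^2+\abs{\bar v}^2$. The standard basis is $e_0,\dots,e_{n-1}$. Norms and the balls $B(x,r)$ and $B_r=B(0,r)$ are Euclidean. If $y^0>x^0$, the direction of the chord from $x$ to $y$ is
\[
[x,y]=\frac{y-x}{y^0-x^0}.
\]
Throughout, $0<\alpha<1$ and $\beta=\alpha/2$, and H\"older classes on manifolds are understood locally. The constants $C$ depend only on $n$ and $\alpha$. We assume $n\geq3$ unless stated otherwise.

\section{Causal homeomorphisms and light rays}\label{sec_rays}

A \emph{$C^\alpha$ spacetime} is a smooth manifold with a time oriented Lorentzian metric of class $C^\alpha$. A curve is \emph{causal} if it has a locally Lipschitz parametrization whose tangent is future directed and causal almost everywhere. We write $x\leq y$ if $x=y$ or if a causal curve runs from $x$ to $y$. Also $J^+(x)=\{y:x\leq y\}$ and $J(x,y)=\{z:x\leq z\leq y\}$.

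\begin{definition}
A homeomorphism $\phi:(M,g)\to(N,h)$ between spacetimes is \emph{causal} if both $\phi$ and $\phi^{-1}$ map causal curves to causal curves.
\end{definition}

We first localize. Choose coordinates centered at a point of $M$ and at its image, in which both metrics equal $\eta$ at the origin and $e_0$ is future directed. Dilate the coordinates, multiply the metrics by constants, and extend them from $\overline B_1$ by composing with the nearest point projection. We may then assume that $g$ and $h$ are defined on $\R^n$, and that $g-\eta$ and $h-\eta$ have $C^\alpha(\R^n)$ norms below a small dimensional constant. In particular all future cones lie between
\[
K_-=\{v:\abs{\bar v}\leq v^0/2\}\quad\text{and}\quad K_+=\{v:\abs{\bar v}\leq 2v^0\}.
\]
From now on $\leq$ refers to the extended metrics.

The set $\Omega=\{\abs{x^0}+\abs{\bar x}/2<r\}$ contains every causal curve whose endpoints it contains. For small $r$ the same holds for $\Omega'=\phi(\Omega)$, because a causal curve with endpoints in $\Omega'$ stays near the origin and pulls back to a causal curve with endpoints in $\Omega$. Hence
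\begin{equation}\label{order}
x\leq y\iff\phi(x)\leq\phi(y),\qquad x,y\in\Omega.
\end{equation}
We call this the \emph{local setting}. The properties of it that we use are symmetric in $\phi$ and $\phi^{-1}$.

\begin{lemma}\label{lem_cones}
Let $v=y-x\neq0$, let $G$ be $\eta$ or a value of $g$, and assume that $\abs{g-G}\leq\delta$ on $B(x,3\abs v)$.
\begin{enumerate}
\item[(a)] If $x\leq y$, then $v\in K_+$ and $G(v,v)\leq5\delta\abs v^2$.
\item[(b)] If $v^0>0$ and $G(v,v)<-\delta\abs v^2$, then $y$ is an interior point of $J^+(x)$.
\end{enumerate}
Moreover, the relation $\leq$ is closed, and every continuous injective curve that is increasing for $\leq$ is causal.
\end{lemma}
\begin{proof}
A causal curve from $x$ to $y$ stays in $B(x,3\abs v)$, and its tangents lie in the convex cone $\{w\in K_+:G(w,w)\leq5\delta(w^0)^2\}$. This gives (a). In (b) the segment from $x$ to $y$ is timelike, and it remains so if $y$ is perturbed.

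Parametrize an increasing curve, or a uniform limit of causal curves, by $x^0$. Its chords satisfy (a) with $G=g_x$ and $\delta=C\abs v^\alpha$. Thus it is Lipschitz and its derivative is causal wherever it exists. Together with the Arzel\`a--Ascoli theorem this proves the last two claims.
\end{proof}

The closed set $J^+(x)$ is invariant under adding $K_-$, so it is the region above the graph of a Lipschitz function $F_x:\R^{n-1}\to\R$. This graph is the \emph{light cone} $\cC(x)=\p J^+(x)$. By Lemma \ref{lem_cones},
\begin{equation}\label{almostnull}
\abs{g_x([x,z],[x,z])}\leq C\abs{z-x}^\alpha,\qquad z\in\cC(x)\setminus\{x\}.
\end{equation}
A \emph{ray from $x$} is a causal curve in $\cC(x)$ that starts at $x$. We always parametrize rays by the time coordinate. By \eqref{order}, $\phi$ maps $\cC(x)\cap\Omega$ onto $\cC(\phi(x))\cap\Omega'$, and it maps rays to rays.

\begin{lemma}\label{lem_rays}
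Each $z\in\cC(x)\setminus\{x\}$ is the endpoint of a ray from $x$. Every ray $\gamma$ is a $C^1$ null curve, and $\abs{\dot\gamma(s)-\dot\gamma(t)}\leq C\abs{s-t}^\beta$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a causal curve from $x$ to $z$, parametrized by time, and let $x^0<t<z^0$. The path $s\mapsto(t,\bar\sigma(s))$, $t\leq s\leq z^0$, consists of points $\leq z$. It starts in $J^+(x)$ and ends at $(t,\bar z)\notin J^+(x)$. Hence there is $z'\in\cC(x)$ with time coordinate $t$ and $z'\leq z$. Repeating this, we obtain chains $x=z_0\leq\dots\leq z_m=z$ in $\cC(x)$ with equally spaced times. Join consecutive points by causal curves and let $m\to\infty$. A subsequence converges to a ray.

If $s<t$, then $\gamma(t)\in\cC(\gamma(s))$, since the interior of $J^+(\gamma(s))$ is contained in that of $J^+(x)$. Put $v_+=\gamma(t+s)-\gamma(t)$, $v_-=\gamma(t)-\gamma(t-s)$ and $G=g_{\gamma(t)}$. By \eqref{almostnull}, the quadratic form $G$ is $O(s^{2+\alpha})$ at $v_+$, $v_-$ and $v_++v_-$. By the parallelogram law the same holds at $v_+-v_-$. This vector has zero time component, and $G$ is uniformly positive on such vectors. Thus $\abs{v_+-v_-}\leq Cs^{1+\beta}$, and Lemma \ref{lem_second} gives the estimate. The tangent is null by \eqref{almostnull}.
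\end{proof}

\section{Regularity near points of asymptotic linearity}\label{sec_linear}

A linear map $A:(\R^n,g_x)\to(\R^n,h_{\phi(x)})$ will be called \emph{conformal} if $A^*h_{\phi(x)}=cg_x$ with $c>0$ and $A$ preserves the time orientation. The result of this section is that a single conformal blow-up at a point implies regularity in a neighborhood.

\begin{thm}\label{thm_eps}
In the local setting, let $x_0\in\Omega$. Suppose that there are $r_j\downarrow0$ and $\lambda_j>0$ such that
\[
\lambda_j^{-1}\big(\phi(x_0+r_jz)-\phi(x_0)\big)\to Az
\]
locally uniformly in $z$, where $A$ is conformal. Then $\phi$ is a $C^{1+\alpha}$ conformal diffeomorphism near $x_0$.
\end{thm}

Write $q(v)=v^0-\abs{\bar v}$. We say that a continuous map $\psi:B_1\to\R^n$ is \emph{$\delta$-causal} if for all $x,y\in B_1$ the vectors $v=y-x$ and $v'=\psi(y)-\psi(x)$ satisfy
\begin{equation}\label{deltacausal}
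q(v)\geq\delta\abs v\ \Rightarrow\ q(v')\geq-\delta\abs{v'},\qquad
q(v')\geq\delta\abs{v'}\ \Rightarrow\ q(v)\geq-\delta\abs{v}.
\end{equation}
By Lemma \ref{lem_cones}, a map $B_1\to B_2$ satisfying \eqref{order} for metrics within $\delta$ of $\eta$ on $B_{20}$ is $C\delta$-causal.

\begin{lemma}\label{lem_improve}
Let $\delta,\eps,\rho>0$ be smaller than a dimensional constant. If $\psi$ is $\delta$-causal, $\psi(0)=0$ and $\abs{\psi-\id}\leq\eps$ on $B_1$, then there is a conformal linear map $L$ of $(\R^n,\eta)$ with $\abs{L-I}\leq C\eps$ and
\[
\abs{\psi(x)-Lx}\leq C(\delta+\eps^2+\eps\rho^2),\qquad x\in B_\rho.
\]
\end{lemma}
\begin{proof}
Put $w=\psi-\id$, $\kappa=\delta+\eps^2$, $\nu=2n+5$ and $s_0=1/(100\nu)$. For $\theta\in S^{n-2}$ let $k_\theta=(1,\theta)$ and
\[
f_\theta=w^0-\theta\cdot\bar w=-\eta(k_\theta,w).
\]
Let $m$ be the probability measure of Lemma \ref{lem_fourier}. It is carried by the vectors $sk_\theta$ with $s_0\leq s\leq2s_0$.

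We first show that $f_\theta$ is almost constant in the direction $k_\theta$. Let $x\in B_{7/8}$ and $y=x+sk_\theta$, where $s_0\leq s\leq2s_0$. Since $q(y\pm\delta e_0-x)=\pm\delta$, condition \eqref{deltacausal} gives
\[
q(\psi(y+\delta e_0)-\psi(x))\geq-\delta,\qquad q(\psi(y-\delta e_0)-\psi(x))\leq\delta.
\]
Using $q(sk_\theta+v)=v^0-\theta\cdot\bar v+O(\abs v^2)$, we obtain
\begin{equation}\label{twopoint}
f_\theta(y-\delta e_0)-C\kappa\leq f_\theta(x)\leq f_\theta(y+\delta e_0)+C\kappa.
\end{equation}

To remove the shifts by $\pm\delta e_0$, define $o_t(x)=\psi^0(x+te_0)-\psi^0(x-te_0)$ for $0<t\leq(\nu+1)\delta$. By \eqref{deltacausal}, the increments of $\psi$ in the direction $e_0$ belong to $K_+$. Therefore $f_\theta(x+te_0)-f_\theta(x-te_0)$ is at most $3o_t(x)$, and its mean over $\theta$ is $o_t(x)-2t$. Apply \eqref{twopoint} at $x+te_0$ and at $x-te_0$, subtract, and integrate against $m$. For $x\in B_{4/5}$ and $t\leq\nu\delta$ this gives
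\[
o_t(x)\leq3\int o_{t+\delta}(x+z)\,dm(z)+C\kappa.
\]
We iterate $\nu$ times, starting from $t=\delta$. The $\nu$-fold convolution of $m$ has a $C^2$ density $\chi$. Hence, for $x\in B_{3/4}$ and $t=(\nu+1)\delta$,
\[
o_\delta(x)\leq3^\nu\int\psi^0(x+z)\big(\chi(z-te_0)-\chi(z+te_0)\big)\,dz+C\kappa\leq C\kappa.
\]
Since $\abs{\psi(y\pm\delta e_0)-\psi(y)}\leq3o_\delta(y)$, the inequalities \eqref{twopoint} improve to
\begin{equation}\label{twopoint2}
\abs{f_\theta(x+sk_\theta)-f_\theta(x)}\leq C\kappa,\qquad x\in B_{2/3},\ s_0\leq s\leq2s_0.
\end{equation}

Next we deduce a mean value property. The matrices $P(\theta)$ defined by $P(\theta)v=(v^0-\theta\cdot\bar v)(1,-(n-1)\theta)$ have mean $I$ over $S^{n-2}$. Thus \eqref{twopoint2} implies $w=Tw+O(\kappa)$ on $B_{2/3}$, where
\[
Tw(x)=\int P(\theta)w(x+sk_\theta)\,dm(sk_\theta).
\]
It follows that $w=W+O(\kappa)$ on $B_{1/2}$ with $W=T^\nu w$. By Lemma \ref{lem_fourier}, $\norm W_{C^2(B_{1/2})}\leq C\eps$.

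Finally, use \eqref{twopoint2} at $x=-s_0k_\theta$ with $s=s_0$ and with $s=s_0+\rho$. This gives $\abs{f_\theta(\rho k_\theta)-f_\theta(0)}\leq C\kappa$, and so
\[
\abs{\eta(k_\theta,DW(0)k_\theta)}\leq C(\kappa/\rho+\eps\rho)\qquad\text{for all }\theta.
\]
A quadratic form vanishing on the null cone is a multiple of $\eta$. Hence the matrices $X$ with $\eta(k_\theta,Xk_\theta)=0$ for all $\theta$ form the Lie algebra of the linear conformal group. The orthogonal projection $X$ of $DW(0)$ onto this algebra satisfies $\abs X\leq C\eps$ and $\abs{DW(0)-X}\leq C(\kappa/\rho+\eps\rho)$. Since $w(0)=0$, we get $w(x)=Xx+O(\kappa+\eps\rho^2)$ on $B_\rho$. Take $L=e^X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_eps}]
After linear changes of coordinates and a scaling of $h$, we may assume that $g_{x_0}=h_{\phi(x_0)}=\eta$ and $A=I$. Note that $\lambda_j\to0$. For $x_1\in B(x_0,r_j)$ choose matrices $P$ and $Q$, tending to $I$ uniformly as $j\to\infty$, with $P^*g_{x_1}=Q^*h_{\phi(x_1)}=\eta$. Put
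\[
\psi_0(x)=\lambda_j^{-1}Q^{-1}\big(\phi(x_1+r_jPx)-\phi(x_1)\big).
\]
Given $\eps,\delta>0$, we can fix $j$ so large that the following holds for all such $x_1$. First, $\abs{\psi_0-\id}\leq\eps$ on $B_1$. Second, $\psi_0$ satisfies \eqref{order} for two metrics that differ from $\eta$ by at most $\delta\abs x^\alpha$ at the point $x$.

We construct conformal linear maps $L_0=I,L_1,\dots$ such that the maps $\psi_i(x)=\rho^{-i}L_i^{-1}\psi_0(\rho^ix)$ satisfy
\[
\abs{\psi_i-\id}\leq\eps\rho^{i\alpha}\ \text{ on }B_1,\qquad\abs{L_{i+1}-L_i}\leq C\eps\rho^{i\alpha}.
\]
Suppose $L_0,\dots,L_i$ have been found. If $\eps$ is small then $\abs{L_i^{\pm1}}\leq2$, so $\psi_i$ is $C\delta\rho^{i\alpha}$-causal. Let $L$ be given by Lemma \ref{lem_improve} for $\psi_i$, and put $L_{i+1}=L_iL$. Then on $B_1$
\[
\abs{\psi_{i+1}-\id}\leq C\rho^{i\alpha}\big(\delta/\rho+\eps^2/\rho+\eps\rho\big)\leq\eps\rho^{(i+1)\alpha},
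\]
provided that first $\rho$, then $\eps$, and then $\delta$ were chosen small enough.

The $L_i$ converge to a conformal map $L_\infty$, and $\abs{\psi_0(x)-L_\infty x}\leq C\abs x^{1+\alpha}$. Thus $\phi$ has a conformal derivative at every $x_1\in B(x_0,r_j)$, with a Taylor remainder of order $1+\alpha$ that is uniform in $x_1$. This proves the theorem.
\end{proof}

\section{The direction of the derivative}\label{sec_direction}

We call a linear map $A:(\R^n,g_x)\to(\R^n,h_{\phi(x)})$ \emph{collapsing} if
\[
Av=-g_x(l,v)\,k
\]
for some future directed null vectors $l$ and $k$. Collapsing maps are limits of conformal maps with unbounded boost. The following theorem is the key step of the paper.

\begin{thm}\label{thm_direction}
In the local setting, $\phi\in BV_{loc}(\Omega)$ and $D\phi=A\mu$, where $\mu$ is a positive Radon measure and $A$ is a \emph{continuous} matrix field on $\Omega$. At every point, $A(x)$ is either conformal or collapsing.
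\end{thm}

We start with the consequences of monotonicity. If $v\in K_-$, then $\phi(x+v)-\phi(x)\in K_+$. Hence $\p_v\phi^0$ is a positive measure, and $\abs{\p_v\bar\phi}\leq2\p_v\phi^0$. Put $\mu=\p_0\phi^0$. Taking $v=e_0$ and $v=e_0\pm e_i/2$ shows that $\abs{D\phi}\leq C\mu$. Thus $D\phi=A\mu$ for a bounded Borel field $A$ with $A^0_0=1$. The measure $\mu$ has full support, because $\phi^0$ is strictly increasing in $x^0$.

For $y,z\in B(x,r)$ we have $y-5re_0\leq z\leq y+5re_0$. Therefore the oscillation of $\phi$ on $B(x,r)$ is at most $6(\phi^0(y+5re_0)-\phi^0(y-5re_0))$. Averaging over $y$ gives, for small $r$,
\begin{equation}\label{osc}
\operatorname*{osc}_{B(x,r)}\phi\leq Cr^{1-n}\mu(B(x,6r)).
\end{equation}

To treat $\phi$ and $\phi^{-1}$ on the same footing, we replace a matrix $A$ at $x$ by the bilinear form $b(v,w)=-h_{\phi(x)}(Av,w)$. Let $\cK_x$ be the set of forms of norm one that arise from conformal or collapsing maps. If $A^\dagger$ is the adjoint with respect to $g_x$ and $h_{\phi(x)}$, these forms are characterized by
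\[
A^\dagger A=cI,\qquad AA^\dagger=cI,\qquad c\geq0,
\]
together with $b\geq0$ on pairs of future causal vectors. Hence $\{(x,b):b\in\cK_x\}$ is closed, and transposition takes $\cK_x$ to the corresponding set for $\phi^{-1}$. Two null vectors are orthogonal only if they are parallel. So for $b\in\cK_x$ and null vectors $\omega$, $\omega'$,
\begin{equation}\label{parallel}
b(\omega,\omega')=0\iff A\omega\in\R\omega'.
\end{equation}

For $z\in\cC(x)\cap\Omega$, $z\neq x$, define
\[
Q_b(x,z)=\abs{b([x,z],[\phi(x),\phi(z)])},\qquad d(x,z)=\abs{z-x}+\abs{\phi(z)-\phi(x)}.
\]
Apply Lemma \ref{lem_rays} to a ray from $x$ to $z$ and to its image. We find a constant $C_0$ such that, for $\abs b=1$ and every $z'\neq x$ on this ray,
\begin{equation}\label{transport}
Q_b(x,z)\leq Q_b(x,z')+C_0\,d(x,z)^\beta.
\end{equation}

\begin{definition}
A pair $(x,b)$ with $x\in\Omega$ and $\abs b=1$ is \emph{$\eps$-good} if
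\[
Q_b(x,z)\leq C_0\,d(x,z)^\beta+\eps\qquad\text{for all }z\in\cC(x)\cap\Omega\text{ with }d(x,z)\geq\eps.
\]
A form $b\in\cK_x$ is \emph{admissible} at $x$ if $(x,b)$ is a limit of $\eps_i$-good pairs with $\eps_i\to0$.
\end{definition}

The admissible pairs form a closed set. Also, $(x,b)$ is admissible for $\phi$ if and only if $(\phi(x),b^t)$ is admissible for $\phi^{-1}$.

\begin{prop}\label{prop_exist}
For $\mu$-almost every $x$, the map $A(x)$ is conformal or collapsing, and the associated form of norm one is admissible at $x$. Consequently there is an admissible form at every point of $\Omega$.
\end{prop}
\begin{proof}
The second claim follows from the first by compactness, since $\mu$ has full support. We use standard facts on measures and $BV$ functions from \cite{AFP}. Let $x$ be a Lebesgue point of $A$ with respect to $\mu$ at which $\liminf_{r\to0}r^{-n}\mu(B(x,r))>0$. These conditions hold $\mu$-almost everywhere. Write $A=A(x)$, and let $b$ be the associated form of norm one.

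Fix a small $r_0$, and let $r_j$ maximize $r^{-n-1}\mu(B(x,r))$ over $[1/j,r_0]$ up to a factor $2$. Then $r_j\to0$, and $\mu(B(x,Rr_j))\leq2R^{n+1}\mu(B(x,r_j))$ for $1\leq R\leq r_0/r_j$. Put
\[
\phi_j(z)=\lambda_j^{-1}\big(\phi(x+r_jz)-\phi(x)\big),\qquad\lambda_j=r_j^{1-n}\mu(B(x,r_j)).
\]
By \eqref{osc}, these maps are locally bounded, and they are locally bounded in $BV$. A subsequence converges almost everywhere and in $L^1_{loc}$ to a map $\phi_\infty$. It satisfies $D\phi_\infty=A\mu_\infty$ for a nonzero positive measure $\mu_\infty$.

If $A$ has rank at least two, the equality of mixed derivatives shows that $\nabla\mu_\infty$ is parallel to every nonzero row of $A$, so it vanishes. Then $\phi_\infty(z)=y_*+cAz$ with $c>0$. If $A$ has rank one, write $Av=\xi(v)k$ with $k^0=\xi(e_0)=1$. Then
\[
\phi_\infty(z)=y_*+f(\xi(z))k,
\]
where $f$ is nondecreasing and not constant.

In both cases $\phi_j(z_j)\to\phi_\infty(z)$ whenever $z_j\to z$ and this representative of $\phi_\infty$ is continuous at $z$. To see this, take points $z_\pm$ of convergence near $z$ with $\pm(z_\pm-z)$ in the interior of $K_-$. For large $j$,
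\[
\abs{\phi_j(z_j)-\phi_j(z_-)}\leq3\big(\phi_j^0(z_+)-\phi_j^0(z_-)\big),
\]
and the claim follows. Now \eqref{order} and Lemma \ref{lem_cones} give the following for continuity points $z,z'$ and the constant metrics $g_x$, $h_{\phi(x)}$:
\begin{itemize}
\item[($*$)] if one of the vectors $z'-z$ and $\phi_\infty(z')-\phi_\infty(z)$ is future timelike, then the other is future causal or zero.
\end{itemize}

\emph{Rank at least two.} By ($*$), $A$ maps the open future cone to a convex subset of the closed future cone. This subset spans the range of $A$, so it contains a timelike vector. The preimage of that vector lies in the future cone, which contains no line. Hence $A$ is invertible, and by ($*$) it maps the future cone onto the future cone. So $A$ is conformal. The convergence $\phi_j\to cA$ is locally uniform, and Theorem \ref{thm_eps} shows that $\phi$ is a $C^1$ diffeomorphism near $x$. Its derivative at $x$ is a positive multiple of $A$. Thus $Q_b(x,z')\to0$ as $z'\to x$ along any ray, and by \eqref{transport} the pair $(x,b)$ is $\eps$-good for every $\eps$.

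\emph{Rank one.} By ($*$), $k$ is future causal and $\xi\geq0$ on the future cone. The kernel of $\xi$ contains a spacelike vector, and we may add a large multiple of it to $z'$ without changing $\phi_\infty(z')$. Thus ($*$) also shows that $k$ is not timelike. So $k$ is null, and $b(v,w)$ is a positive multiple of $-\xi(v)h_{\phi(x)}(k,w)$.

Choose a continuity point $y$ with $f(\xi(y))<\sup f$, and put $x_j=x+r_jy$. We claim that for each $\eps>0$ the pair $(x_j,b)$ is $\eps$-good for all large $j$. Otherwise, along a subsequence, there are $z_j\in\cC(x_j)\cap\Omega$ with $d(x_j,z_j)\geq\eps$ and
\[
Q_b(x_j,z_j)>C_0\,d(x_j,z_j)^\beta+\eps.
\]
Take rays from $x_j$ to $z_j$. Their lengths are bounded below, and we may assume that their initial tangents converge to a null vector $\omega$. For fixed $R>0$, let $z_j'$ be the point of the ray at time $x_j^0+Rr_j$. By Lemma \ref{lem_rays} and \eqref{transport},
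\[
(z_j'-x)/r_j\to y+R\omega,\qquad Q_b(x_j,z_j')>\eps.
\]
In particular $\xi(\omega)\neq0$, so $\xi(\omega)>0$. Choose $R$ so that $y+R\omega$ is a continuity point and $f(\xi(y+R\omega))>f(\xi(y))$. Then $[\phi(x_j),\phi(z_j')]\to k$, and so $Q_b(x_j,z_j')\to\abs{b(\omega,k)}=0$. This contradiction proves the claim.

It remains to see that $\xi$ vanishes on some null vector, for then $A$ is collapsing. Suppose it does not. For small $\rho>0$ let $\phi(z_j)$ be the point of $\cC(\phi(x_j))$ with spatial part $\bar\phi(x)-\rho\bar k$. By \eqref{almostnull}, $[x_j,z_j]$ is close to a null direction, and $[\phi(x_j),\phi(z_j)]$ is close to a fixed null direction different from $k$. Hence $\liminf_jQ_b(x_j,z_j)$ is bounded below independently of $\rho$. On the other hand $\limsup_jd(x_j,z_j)\to0$ as $\rho\to0$. This contradicts the claim just proved.
\end{proof}

The next lemma compares two nearby points by intersecting their light cones. Let $\mathcal N$ be the set of $g_x$-null vectors $\omega$ with $\omega^0=1$. It is an ellipsoid of dimension $n-2\geq1$.

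\begin{lemma}\label{lem_meet}
Let $(x_i,b_i)\to(x,b)$ and $(\tilde x_i,\tilde b_i)\to(x,\tilde b)$ be sequences of $\eps_i$-good pairs, where $\eps_i\to0$. Assume that $\tilde x_i-x_i=t_i(v+o(1))$, where $t_i>0$ and $v$ is spacelike at $x$. Then for each $\omega\in\mathcal N$ with $g_x(v,\omega)=0$ there is a null vector $\omega'$ at $\phi(x)$ such that
\[
b(\omega,\omega')=\tilde b(\omega,\omega')=0.
\]
\end{lemma}
\begin{proof}
The tangent space of the null cone at $\omega$ is $\omega^\perp$, and $v$ is not parallel to $\omega$. Hence there are $\omega_\pm\in\mathcal N$, arbitrarily close to $\omega$, with $\pm g_x(v,\omega_\pm)>0$. Fix them, and put $\bar z_\pm=\bar x+\rho\bar\omega_\pm$ for a small $\rho>0$.

Consider a ray from $x_i$ to the point of $\cC(x_i)$ above $\bar z_+$. For large $i$ its initial tangent is within $C\rho^\beta$ of $\omega_+$, by \eqref{almostnull} and Lemma \ref{lem_rays}. If $\rho$ is small, these tangents converge along a subsequence to some $k\in\mathcal N$ with $g_x(v,k)>0$. Since
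\[
g_x(Rk-v,Rk-v)=-2Rg_x(v,k)+g_x(v,v),
\]
the vector $Rk-v$ is future timelike for a large fixed $R$. The point of the ray at time $x_i^0+Rt_i$ equals $\tilde x_i+t_i(Rk-v+o(1))$. Therefore it lies in $J^+(\tilde x_i)$ for large $i$, and so does the endpoint of the ray. This means that $F_{\tilde x_i}(\bar z_+)\leq F_{x_i}(\bar z_+)$. Exchanging the roles of $x_i$ and $\tilde x_i$ gives $F_{x_i}(\bar z_-)\leq F_{\tilde x_i}(\bar z_-)$ along a further subsequence.

By continuity, the two light cones have a common point $z_i$ above the segment from $\bar z_-$ to $\bar z_+$. Let $z$ be a limit point of the $z_i$. Then $0<\abs{z-x}\leq C\rho$, and
\[
\abs{b([x,z],[\phi(x),\phi(z)])}\leq C_0\,d(x,z)^\beta.
\]
The same inequality holds for $\tilde b$. By \eqref{almostnull}, both chord directions are null up to an error $O(d(x,z)^\alpha)$. Now let $\rho\to0$ and then $\omega_\pm\to\omega$. We get $[x,z]\to\omega$, and we take for $\omega'$ a limit point of $[\phi(x),\phi(z)]$.
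\end{proof}

\begin{prop}\label{prop_unique}
There is only one admissible form at each point.
\end{prop}
\begin{proof}
Let $b,b'$ be admissible at $x$, with matrices $A,A'$, and let the corresponding good pairs be based at $x_i\to x$ and $x_i'\to x$. Let $\omega_1\neq\omega_2$ be elements of $\mathcal N$. Since $n\geq3$, there is a spacelike vector $v$ orthogonal to both.

Choose $t_i\downarrow0$ with $\abs{x_i-x}+\abs{x_i'-x}=o(t_i)$. By Proposition \ref{prop_exist} there is an admissible form at $x+t_iv$. Hence we can find $1/i$-good pairs $(\tilde x_i,\tilde b_i)$ with $\tilde x_i=x+t_iv+o(t_i)$ such that, along a subsequence, $\tilde b_i\to\tilde b\in\cK_x$. Let $\tilde A$ be the matrix of $\tilde b$. It annihilates at most one null direction, so $\tilde A\omega_m\neq0$ for $m=1$ or $m=2$. Apply Lemma \ref{lem_meet} to $b,\tilde b$ and to $b',\tilde b$. By \eqref{parallel}, both $A\omega_m$ and $A'\omega_m$ are multiples of $\tilde A\omega_m$.

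Since $\omega_1$ and $\omega_2$ were arbitrary, the identity
\[
A\omega\wedge A'\omega=0
\]
holds for all $\omega\in\mathcal N$ with at most one exception. By continuity it holds for all $\omega\in\mathcal N$.

If $A$ is invertible, every $\omega\in\mathcal N$ is an eigenvector of $A^{-1}A'$. The eigenvalue is constant because $\mathcal N$ is connected. Thus $A'$ is a multiple of $A$, and $b=b'$. The same applies if $A'$ is invertible. If both maps are collapsing, with null vectors $l,k$ and $l',k'$, then the identity shows that $k$ and $k'$ are parallel. The same argument for $\phi^{-1}$ and the transposed forms shows that $l$ and $l'$ are parallel. Again $b=b'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_direction}]
The admissible form is a function of $x$ with closed graph and values in a compact set, so it is continuous. Its matrix maps $e_0$ to a nonzero future causal vector and can therefore be normalized by $A^0_0=1$. The resulting continuous field agrees $\mu$-almost everywhere with the density of $D\phi$, by Proposition \ref{prop_exist}.
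\end{proof}

\section{Regularity of causal homeomorphisms}\label{sec_main}

We can now state and prove the main theorem.

\begin{thm}\label{mainthm}
Let $(M,g)$ and $(N,h)$ be $C^\alpha$ spacetimes of dimension $n\geq3$, $0<\alpha<1$, and let $\phi:M\to N$ be a causal homeomorphism. There is a closed nowhere dense set $S\subset M$ with the following properties.
\begin{enumerate}
\item[(a)] $\phi:M\setminus S\to N\setminus\phi(S)$ is a $C^{1+\alpha}$ diffeomorphism, and $\phi^*h=cg$ for a positive function $c$.
\item[(b)] There are continuous fields of null lines $l$ along $S$ and $k$ along $\phi(S)$ such that any $C^1$ curve through $x\in S$ which is not orthogonal to $l$ at $x$ has an image tangent to $k$ at $\phi(x)$. In particular, $\phi$ is not bi-Lipschitz near any point of $S$.
\item[(c)] Every spacelike $C^1$ curve contained in $S$ is orthogonal to $l$.
\end{enumerate}
\end{thm}

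The continuity of $A$ enters through the following observation.

\begin{lemma}\label{lem_increments}
In the local setting, let $x_j\to x\in\Omega$, $v_j\to v$ and $t_j\downarrow0$. If $A(x)v\neq0$, then there are $\tau_j>0$ such that
\[
\phi(x_j+t_jv_j)-\phi(x_j)=\tau_j\big(A(x)v+o(1)\big).
\]
\end{lemma}
\begin{proof}
Let $\Gamma$ be a closed convex cone with $A(x)v$ in its interior. For large $j$ we have $A(z)v_j\in\Gamma$ for all $z$ in a fixed neighborhood of $x$. Since $\p_{v_j}\phi=Av_j\,\mu$, the derivative in the direction $v_j$ of a mollification of $\phi$ takes values in $\Gamma$ near $x$. Integrate along the segment and remove the mollification. The increment of $\phi$ then lies in $\Gamma$, and it is nonzero because $\phi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
In the local setting, let $S$ be the closed set where $A$ is collapsing, and let $l$ and $k$ be the two null lines of $A$.

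I. Let $x\notin S$ and $r_j\downarrow0$. Put
\[
\psi_j(z)=\lambda_j^{-1}A(x)^{-1}\big(\phi(x+r_jz)-\phi(x)\big),
\]
where $\lambda_j>0$ is chosen so that $\abs{\psi_j(e_0)}=1$. By Lemma \ref{lem_increments}, the angle between $\psi_j(z)-\psi_j(z')$ and $z-z'$ tends to zero, uniformly for distinct $z,z'$ in a bounded set. Thus $\psi_j(0)=0$ and $\psi_j(e_0)\to e_0$. A nondegenerate triangle is determined by one side and the directions of the other two, so also $\psi_j(e_1)\to e_1$. Every point of a bounded set forms a uniformly nondegenerate triangle with two of the points $0,e_0,e_1$. Hence $\psi_j\to\id$ locally uniformly, and Theorem \ref{thm_eps} gives (a).

II. The first statement of (b) follows from Lemma \ref{lem_increments}. It shows that two segments issuing from $x\in S$ in different directions can be mapped to curves with the same initial direction, which a bi-Lipschitz map cannot do. By (a) and (b), $S$ is the set of points near which $\phi$ is not bi-Lipschitz. The line $k$ is determined by (b), and $l$ is the corresponding line for $\phi^{-1}$. So these objects do not depend on the coordinates.

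III. Let $\gamma$ be a spacelike $C^1$ curve in $S$ that is not orthogonal to $l$ at some point. After shortening $\gamma$ and possibly reversing it, $A(\gamma(t))\dot\gamma(t)$ is a future null vector for all $t$. By Lemma \ref{lem_increments}, $\phi^0\circ\gamma$ is strictly increasing, and $\phi\circ\gamma$, parametrized by time, is a $C^1$ curve tangent to $k$. Thus $\phi\circ\gamma$ is causal while $\gamma$ is not. This contradiction proves (c). Finally, through an interior point of $S$ there would be a spacelike segment in $S$ that is not orthogonal to $l$. So $S$ is nowhere dense.
\end{proof}

\begin{remark}
The theorem fails for $n=2$, even for flat metrics. The map $(u,v)\mapsto(F(u),G(v))$ is a causal homeomorphism of $-du\,dv$ for any increasing homeomorphisms $F$ and $G$ of $\R$.
\end{remark}

By (b), a singular point forces light rays to branch in both spacetimes. This gives full regularity when only one of the metrics is regular.

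\begin{thm}\label{thm_oneside}
In the situation of Theorem \ref{mainthm}, assume that one of the metrics is $C^{1,1}$. Then $\phi$ is a $C^{1+\alpha}$ conformal diffeomorphism of $M$ onto $N$.
\end{thm}
\begin{proof}
By symmetry we may assume that $h\in C^{1,1}$. Suppose $x\in S$, and pass to the local setting. By \eqref{almostnull} and Lemma \ref{lem_rays}, the initial tangents of rays from $x$ are dense in $\mathcal N$. Choose two rays whose initial tangents differ from each other and are not parallel to $l$. They are not orthogonal to $l$, so both images are rays from $\phi(x)$ tangent to $k$.

For a $C^{1,1}$ metric, the endpoints of a causal curve that is not a reparametrized null geodesic can be joined by a timelike curve \cite{KSSV,Mi}. Hence both images are null geodesics near $\phi(x)$. They have the same initial direction, so they share an initial arc. This contradicts the injectivity of $\phi$.
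\end{proof}

In particular, a $C^\alpha$ metric that has locally the causal structure of Minkowski space is conformally flat in $C^{1+\alpha}$ coordinates.

We turn to mappings that are only assumed to preserve the order. A spacetime is \emph{strongly causal} if causal curves whose endpoints are close enough to a given point stay in any prescribed neighborhood of it. It is \emph{globally hyperbolic} if some set is met exactly once by each inextendible causal curve. For continuous metrics, global hyperbolicity implies strong causality, that $\leq$ is a closed partial order, and that the sets $J(x,y)$ are compact \cite{Sa}.

\begin{cor}\label{cor_order}
Let $(M,g)$ and $(N,h)$ be globally hyperbolic $C^\alpha$ spacetimes of dimension $n\geq3$, and let $\phi:M\to N$ be a bijection such that $x\leq y$ if and only if $\phi(x)\leq\phi(y)$. Then $\phi$ is a causal homeomorphism, so Theorems \ref{mainthm} and \ref{thm_oneside} apply. If $\phi$ also preserves the volume measures, then $S$ and $\phi(S)$ have measure zero, and $\phi^*h=g$ outside $S$.
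\end{cor}
\begin{proof}
Let $x\in M$, and put $x_j^\pm=x\pm e_0/j$ in local coordinates. Since $\leq$ is closed, $x$ is the greatest lower bound of the $x_j^+$. The sequence $\phi(x_j^+)$ decreases and lies in a compact set. By closedness, each of its limit points is its greatest lower bound, which is $\phi(x)$. Thus $\phi(x_j^+)\to\phi(x)$, and likewise $\phi(x_j^-)\to\phi(x)$. The compact sets $J(\phi(x_j^-),\phi(x_j^+))$ therefore decrease to $\{\phi(x)\}$, and their preimages are neighborhoods of $x$. So $\phi$ is continuous, and so is $\phi^{-1}$. By strong causality and the last statement of Lemma \ref{lem_cones}, $\phi$ is causal.

For Lebesgue almost every $x$, the ratio $r^{-n}\mu(B(x,r))$ is bounded as $r\to0$. By \eqref{osc} and Stepanov's theorem, $\phi$ is differentiable almost everywhere. If $\phi$ is differentiable at $x\in S$, its derivative has rank at most one by Theorem \ref{mainthm}(b). Then $\phi(B(x,r))$ has volume $o(r^n)$, which is impossible if volume is preserved. Hence $S$ and $\phi(S)$ are null sets, and outside $S$ we have $c^{n/2}=1$.
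\end{proof}

The \emph{time separation} $\tau_g(x,y)$ is the supremum of the Lorentzian lengths of causal curves from $x$ to $y$, and it is zero if there are none. Our last corollary is a Myers--Steenrod theorem for H\"older spacetimes. It also holds in dimension two.

\begin{cor}\label{cor_tau}
Let $(M,g)$ and $(N,h)$ be strongly causal $C^\alpha$ spacetimes of dimension $n\geq2$, and let $\phi:M\to N$ be a homeomorphism with $\tau_h(\phi(x),\phi(y))=\tau_g(x,y)$ for all $x,y$. Then there is a closed set $S$ such that $S$ and $\phi(S)$ have measure zero and $\phi:M\setminus S\to N\setminus\phi(S)$ is a $C^{1+\alpha}$ isometry.
\end{cor}
\begin{proof}
Give $M\times\R$ the metric $g+ds^2$, and write $(x,s)\prec(y,t)$ if $\abs{t-s}<\tau_g(x,y)$. In that case $(x,s)\leq(y,t)$: lift a causal curve of length greater than $\abs{t-s}$, moving in $\R$ proportionally to its length. Conversely, if $(x,s)\leq(y,t)$, then projecting to $M$ shows that $(x,s)\prec(y',t)$ whenever $y$ is joined to $y'$ by a future timelike segment. By strong causality and Lemma \ref{lem_cones}, near any point the relation $\leq$ is thus the closure of $\prec$. The same holds in $N\times\R$. Hence $\Phi=\phi\times\id$ is a causal homeomorphism in dimension $n+1\geq3$.

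The singular set of $\Phi$ is invariant under translations in $s$, so it has the form $S\times\R$. Outside this set the conformal factor is $1$, because $\Phi$ preserves $\p_s$. In local product coordinates, the measure $\p_s\Phi=(A\p_s)\mu$ equals the spacelike vector $\p_s$ times Lebesgue measure. On $S\times\R$ the vector $A\p_s$ is null or zero. Therefore $S$ has measure zero, and by symmetry so does $\phi(S)$.
\end{proof}

\section{A singular isometry}\label{sec_example}

We show that the set $S$ cannot be omitted from Theorem \ref{mainthm} or from the two corollaries. As in \cite{Sb}, we take a two-dimensional metric whose conformal factor degenerates and make it nondegenerate by a singular change of coordinates adapted to one of its two families of null curves. Here the degeneration occurs at an interior point.

\begin{prop}
For each $n\geq2$ there are a globally hyperbolic metric $g$ on $\R^n$, of class $C^\alpha$ for all $\alpha<1$, and a causal homeomorphism $\phi$ of $(\R^n,g)$ that preserves volume and time separation but is not locally H\"older continuous with any exponent.
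\end{prop}
\begin{proof}
Let $\rho^2=u^2+w^2$, and define the smooth functions
\[
E(u,w)=e^{-1/\rho^2},\quad E(0,0)=0,\qquad V(u,w)=\int_0^wE(u,s)\,ds.
\]
The map $\Psi(u,w)=(u,v)$, $v=V(u,w)$, is a homeomorphism of $\R^2$ and a diffeomorphism outside the origin. Put $a=V_u\circ\Psi^{-1}$. With $z\in\R^{n-2}$ and $\p_v$ future directed, define
\[
g=-du\,(dv-a\,du)+\abs{dz}^2.
\]
This is a continuous Lorentzian metric, smooth outside $\{u=v=0\}$. In the coordinates $(u,w,z)$ it reads $-E\,du\,dw+\abs{dz}^2$.

For $0<\rho\leq1$ we have
\[
\p_va=E_u/E=2u\rho^{-4},\qquad\p_ua=V_{uu}-2u\rho^{-4}V_u.
\]
The second expression is bounded, since $V_u$ vanishes to infinite order at the origin. Also $\abs v\leq e^{-1/\rho^2}$, so $\abs{\p_va}\leq2(\log(1/\abs v))^{3/2}$. Thus $a\in W^{1,p}_{loc}$ for all $p<\infty$, and $g\in C^\alpha$ for all $\alpha<1$.

Along a causal curve, $u$ and $w$ are nondecreasing and $u+w$ is strictly increasing, as long as the curve avoids $\{u=v=0\}$. Hence the curve cannot leave this spacelike set and return to it, nor can it run inside it. So it meets the set at most once. It follows that the causal curves are exactly those which, when parametrized by $u+w$, are Lipschitz in the coordinates $(u,w,z)$ and satisfy
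\[
\dot u\geq0,\qquad\dot w\geq0,\qquad\abs{\dot z}^2\leq E\dot u\dot w.
\]
Since $E\leq1$, every inextendible causal curve meets $\{u+w=0\}$ exactly once. The length of a causal curve is the integral of $(E\dot u\dot w-\abs{\dot z}^2)^{1/2}$, and the volume element is $\frac12E\,du\,dw\,dz$.

All of this is invariant under the involution $\phi$ that exchanges $u$ and $w$. In the coordinates $(u,v,z)$, it maps the point $(0,\int_0^te^{-1/s^2}ds,z)$ to $(t,0,z)$. Hence it is not H\"older continuous near $\{u=v=0\}$.
\end{proof}

\appendix
\section{Auxiliary results}

For completeness we prove the two standard facts used above.

\begin{lemma}\label{lem_second}
Let $\gamma$ be a continuous curve in $\R^n$, defined on a compact interval, with $\abs{\gamma(t+s)-2\gamma(t)+\gamma(t-s)}\leq Ks^{1+\beta}$ whenever $s>0$ and $t\pm s$ lie in the interval. Then $\gamma\in C^1$ and $\abs{\dot\gamma(s)-\dot\gamma(t)}\leq CK\abs{s-t}^\beta$.
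\end{lemma}
\begin{proof}
We may assume that $\gamma$ is scalar. On a subinterval $I$, subtract the affine function that agrees with $\gamma$ at the endpoints. Let the difference attain its largest absolute value $m$ at $t$, and let $s$ be the distance from $t$ to the nearer endpoint. The corresponding second difference has absolute value at least $m$, so $m\leq K\abs I^{1+\beta}$. Hence the slopes of the chords over $I$ and over $I'\subset I$ differ by at most $CK\abs I^\beta$ when $\abs{I'}\geq\abs I/2$. Summing a geometric series gives the same bound for all $I'\subset I$, which implies the claim.
\end{proof}

\begin{lemma}\label{lem_fourier}
Let $n\geq3$ and $s_0>0$, and let $\zeta\in C_c^\infty((s_0,2s_0))$ be nonnegative with integral one. Let $m$ be the image of $\zeta(s)\,ds\,d\theta$ under $(s,\theta)\mapsto s(1,\theta)$, where $d\theta$ is the normalized measure on $S^{n-2}$. If $a_1,\dots,a_\nu$ are smooth functions of $\theta$ and $\nu=2n+5$, then $(a_1m)*\dots*(a_\nu m)$ has a compactly supported $C^2$ density.
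\end{lemma}
\begin{proof}
We have
\[
\widehat{am}(\xi)=\iint e^{-is(\xi_0+\theta\cdot\bar\xi)}a(\theta)\zeta(s)\,ds\,d\theta.
\]
If $\abs{\xi_0}\geq2\abs{\bar\xi}$, integration by parts in $s$ shows that this decays rapidly. Otherwise the integral over the sphere is $O(\abs\xi^{-(n-2)/2})$ by stationary phase \cite[Chapter VIII]{St}. Thus the Fourier transform of the convolution is $O(\abs\xi^{-\nu/2})$, and $\nu/2>n+2$.
\end{proof}

\end{document}
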